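\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[inner=3cm,outer=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{setting}[df]{Setting}
\theoremstyle{remark}
\newtheorem{rk}[df]{Remark}
\newtheorem{construction}[df]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\zC}{\mathscr{C}}
\newcommand{\zD}{\mathscr{D}}
\newcommand{\zO}{\mathscr{O}}
\newcommand{\zP}{\mathscr{P}}
\newcommand{\zQ}{\mathscr{Q}}
\newcommand{\zT}{\mathscr{T}}
\newcommand{\zU}{\mathscr{U}}
\newcommand{\zV}{\mathscr{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}
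\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\title{Dioperads, pairings and duality:\\ a direct proof of the Melani--Pourcelot theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melani and Pourcelot proved that the right adjoint in a $d$-duality context carries a $d$-twisted Frobenius monoidal structure, and that it turns algebras over an enriched dioperad $\zP$ into algebras over the twist $\zP\{-d\}$. We give a short direct proof of both statements, for any base of enrichment and any invertible object $d$.

The proof rests on one observation: a map of dioperads defined only on operations with at most one output extends uniquely to all operations, provided it sends enough pairings to perfect pairings. No envelopes, graphical calculus or Day convolution are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

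A lax symmetric monoidal functor transports any operation with one output, and therefore preserves algebras over operads. Structures such as Lie bialgebras and Frobenius algebras also involve operations with several outputs. They are governed by dioperads, and transporting them takes more than a lax structure.

Poincar\'e duality shows what the extra ingredient should be. Let $M$ be a closed oriented manifold, and let $f\colon x_1\otimes\dots\otimes x_m\to y_1\otimes\dots\otimes y_n$ be a map of local systems of finite-dimensional vector spaces on $M$. Since $H^*(M,y_j)$ is dual to $H^*(M,y_j^\vee)$ up to a shift, one can define an operation $\Phi(f)$ with $n$ outputs on cohomology by requiring, up to Koszul signs, that
\begin{equation}\label{eqn:intro}
    \big\langle \Phi(f)(a_1,\dots,a_m),\, b_1\otimes\dots\otimes b_n\big\rangle
    =\int_M\big\langle f(a_1\cdots a_m),\, b_1\cdots b_n\big\rangle
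\end{equation}
for all $a_i\in H^*(M,x_i)$ and $b_j\in H^*(M,y_j^\vee)$.

Melani and Pourcelot \cite{MP}, inspired by \cite[Section 2.1]{PTVV}, axiomatized this situation as a \emph{$d$-duality context}. This is a symmetric monoidal functor $F$ between rigid $\zV$-enriched categories, with a right adjoint $G$ and a non-degenerate integration map $G(\one)\to\one$, shifted by an invertible object $d\in\zV$ (Definition \ref{df:orientation}). Our purpose is to give a simpler proof of their main theorem \cite[Theorem 4.6 and Corollary 4.7]{MP}, which reads as follows.

\begin{thmintro}[Cor.\ \ref{cor:algebras} and \ref{cor:frobenius}]\label{thm:A}
    Let $F\colon\zD\rightleftarrows\zC\colon G$ be a $d$-duality context. For every $\zV$-dioperad $\zP$, applying $G$ gives a functor from $\zP$-algebras in $\zC$ to $\zP\{-d\}$-algebras in $\zD$. Moreover, the lax structure of $G$ extends to a $d$-twisted Frobenius monoidal structure.
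\end{thmintro}

The proof in \cite{MP} has two parts. One constructs a colax structure on $G$ and checks the Frobenius relation by a twelve-step computation with string diagrams. The other identifies Frobenius monoidal functors with morphisms of dioperads, using properadic and symmetric monoidal envelopes, and is then adapted to the twisted case. A second argument, through a dioperadic Day convolution, is sketched in \cite[Section 5.3]{MP}.

We instead take \eqref{eqn:intro} as a definition, in all arities at once. What has to be shown is that $\Phi$ preserves the composite of two operations along an edge. After pairing off all the outputs of the composite, the first operation has one output and the second has none, and a composite of that shape is preserved by lax monoidality alone. This argument works between arbitrary dioperads, where it gives the following statement.

\begin{thmintro}[Thm.\ \ref{thm:extension}]\label{thm:B}
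    Let $\varphi\colon\zO\to\zQ$ be a morphism of $\zV$-dioperads defined only on operations with at most one output. Suppose that every color $y$ of $\zO$ admits a pairing $e_y\in\zO(y,y^\vee;\emptyset)$ such that $\varphi(e_y)$ is perfect. Then $\varphi$ extends uniquely to a morphism of dioperads.
\end{thmintro}

Theorem \ref{thm:A} is obtained by taking for $\zQ$ the twisted underlying dioperad of $\zD$. As the twist is then part of the target, there are no signs to follow through the argument. The Frobenius relation becomes a consequence of the construction: it is the image of an equality between two identity morphisms of $\zC$. The functor $F$ serves only to provide the lax structure on $G$.

\paragraph{Related works.}
Exchanging outputs for dual inputs is the familiar link between dioperads and cyclic operads \cite{GK,DH}. The closest precedent for Theorem \ref{thm:B} is due to Shulman. He shows that a $*$-polycategory, that is, an unenriched dioperad with strictly involutive duals, can be recovered from its operations with at most one output \cite[Section 7]{Shu20}. He also shows that truncating to these operations has a right adjoint, the Chu construction \cite[Theorem 4.3]{Shu21}. Theorem \ref{thm:B} is a version of this principle for morphisms. Proving it directly avoids the Chu construction and any coherent choice of duals, and covers the enriched case that the twist requires.

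In the untwisted setting, the idea that a lax structure and a duality determine a colax structure appears in the work of Cockett and Seely on linear functors \cite{CS}. The relation between Frobenius monoidal functors and preservation of duals is studied by Day and Pastro \cite{DP} and by Balan \cite{Bal}. Its prototype is the description of Frobenius algebras by a non-degenerate form; see \cite{Str}. The string diagram equations preserved by Frobenius monoidal functors are studied by McCurdy and Street \cite{MS}.

None of these results is used below. We also neither use nor reprove the two other theorems of \cite{MP}, on Frobenius monoidal functors between arbitrary symmetric monoidal categories and on Day convolution.

\subsection*{Notations and conventions}

\paragraph*{On symmetric monoidal categories.}
We write $\otimes\ul{x}$ for the tensor product of a finite, possibly empty, family $\ul{x}=(x_i)_{i\in I}$, and sometimes $xy$ for $x\otimes y$. Coherence isomorphisms are suppressed. Tensor factors keep their labels, so every suppressed permutation is determined.

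\paragraph*{On enriched categories.}
Everything is enriched over a closed symmetric monoidal category $(\zV,\otimes,\one)$ with internal hom $[-,-]$. We fix an invertible object $d\in\zV$ and put $d^{-1}=[d,\one]$. The symmetry of $d\otimes d$ is not assumed to be the identity.

An \emph{element} $f\in V$ of an object of $\zV$ is a morphism $T\to V$ with arbitrary source, and it is \emph{global} if $T=\one$. A map $V\otimes V'\to W$, applied to elements with sources $T$ and $T'$, gives an element with source $T\otimes T'$. In our equations, each non-global element occurs exactly once on each side. Taking these elements to be identity morphisms therefore turns each equation into a commutative diagram in $\zV$.

\section{Recollections on dioperads and twists}

This section fixes the definitions. We describe dioperads by their compositions along single edges, which is equivalent to the description by graphs used in \cite{MP}; see \cite{YJ}.

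\subsection{Definition of dioperads}

\begin{df}
    A \emph{dioperad} $\zO$ has a set of colors and, for finite families of colors $\ul{x}$ and $\ul{y}$, an object $\zO(\ul{x};\ul{y})\in\zV$ of operations with inputs $\ul{x}$ and outputs $\ul{y}$, functorial in bijections of the indexing sets. It is equipped with global elements $\id_x\in\zO(x;x)$ and with compositions
    \[
        \zO(z,\ul{x}';\ul{y}')\otimes\zO(\ul{x};\ul{y},z)\longrightarrow\zO(\ul{x},\ul{x}';\ul{y},\ul{y}'),
        \qquad g\otimes f\longmapsto g\circ_z f,
    \]
    where the same letter $z$ denotes an edge and its color. The compositions are equivariant and unital, and satisfy three associativity laws:
    \begin{align}
        h\circ_w(g\circ_z f)&=(h\circ_w g)\circ_z f &&\text{for edges $z\colon f\to g$ and $w\colon g\to h$},\tag{A1}\label{A1}\\
        h\circ_w(g\circ_z f)&=g\circ_z(h\circ_w f) &&\text{for edges $z\colon f\to g$ and $w\colon f\to h$},\tag{A2}\label{A2}\\
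        (h\circ_w g)\circ_z f&=(h\circ_z f)\circ_w g &&\text{for edges $z\colon f\to h$ and $w\colon g\to h$}.\tag{A3}\label{A3}
    \end{align}
    A \emph{morphism} of dioperads is a map on colors together with equivariant maps on operations that preserve identities and compositions.
\end{df}

A symmetric monoidal category $\zC$ has an \emph{underlying dioperad} $\zU\zC$. Its colors are the objects of $\zC$, and
\[
    \zU\zC(\ul{x};\ul{y})=\zC(\otimes\ul{x},\otimes\ul{y}),\qquad g\circ_z f=(\id\otimes g)\circ(f\otimes\id).
\]
A \emph{$\zP$-algebra} in $\zC$ is a morphism of dioperads $A\colon\zP\to\zU\zC$. A morphism of algebras is a family of maps $\theta_x\colon A(x)\to A'(x)$ such that $(\otimes_j\theta_{y_j})\circ A(p)=A'(p)\circ(\otimes_i\theta_{x_i})$ for all $p\in\zP(\ul{x};\ul{y})$.

\subsection{Twists}

The twist of \cite[Definition 3.6]{MP} tensors the operations with $n$ outputs by $d^{\otimes(n-1)}$. Its compositions and symmetric group actions are left implicit there, so we spell them out.

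\begin{construction}
    Let $\zT_d$ have a single color, and let its object of operations with inputs indexed by $I$ and outputs indexed by $J$ be
    \[
        \zT_d(J):=[d,d^{\otimes J}]\cong d^{\otimes(|J|-1)}.
    \]
    Bijections of $I$ act trivially, and bijections of $J$ permute the factors. The identity operation is $\id_d$. For $t\in\zT_d(J\sqcup\{z\})$ and $s\in\zT_d(K)$, set $s\circ_z t:=(\id_{d^{\otimes J}}\otimes s)\circ t$.
\end{construction}

\begin{lm}\label{lm:twist}
    These data form a dioperad $\zT_d$ whose composition maps are isomorphisms.
\end{lm}

\begin{proof}
    Equivariance, unitality, \eqref{A1} and \eqref{A2} are the corresponding laws for operations with one input in $\zU\zV$. Since $d$ is invertible, the canonical maps $\one\to[d,d]$ and $V\otimes[d,W]\to[d,V\otimes W]$ are isomorphisms for all $V,W\in\zV$. Hence every $t\in\zT_d(J\sqcup\{z\})$ equals $t_z\otimes\id_d$ for a unique $t_z\in d^{\otimes J}$, and the composition $s\circ_z t=t_z\otimes s$ is an isomorphism. By this formula, both sides of \eqref{A3} equal $f_z\otimes g_w\otimes h$.
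\end{proof}

\begin{df}
    The \emph{$d$-twist} $\zO\{d\}$ of a dioperad $\zO$ has the colors of $\zO$ and the operations
    \[
        \zO\{d\}(\ul{x};\ul{y}):=\zO(\ul{x};\ul{y})\otimes\zT_d(J),\qquad \ul{y}=(y_j)_{j\in J},
    \]
    with all the structure defined factorwise. We write $\zO\{-d\}$ for $\zO\{d^{-1}\}$.
\end{df}

Twisting is functorial in $\zO$. Since $[d,d]\cong\one$ via the identity operation, it changes neither the operations with one output nor the way they compose with other operations. The tensor product of maps gives isomorphisms $\zT_d(J)\otimes\zT_{d^{-1}}(J)\cong\zT_{d\otimes d^{-1}}(J)\cong\zT_\one(J)=\one$. They respect the dioperad structures because $\otimes$ is a symmetric monoidal functor, so that
\begin{equation}\label{eqn:untwist}
    \zO\{d\}\{-d\}\cong\zO.
\end{equation}

\section{Morphisms of dioperads from perfect pairings}

This section contains the core of the argument, Theorem \ref{thm:extension}.

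\subsection{Truncated morphisms and pairings}

\begin{df}
    A \emph{truncated morphism} $\varphi\colon\zO\to\zQ$ between dioperads is a map on colors together with equivariant maps $\zO(\ul{x};\ul{y})\to\zQ(\varphi\ul{x};\varphi\ul{y})$, given only when $\ul{y}$ has at most one member. It must preserve identities, and the composites $g\circ_z f$ in which $f$ has exactly one output and $g$ has at most one.
\end{df}

\begin{df}
    A \emph{pairing} in a dioperad $\zQ$ is a global element $b\in\zQ(a,a';\emptyset)$. It is \emph{perfect} if
    \[
        b\circ_a(-)\colon\zQ(\ul{u};\ul{v},a)\longrightarrow\zQ(\ul{u},a';\ul{v})
    \]
    is an isomorphism for all families of colors $\ul{u}$ and $\ul{v}$.
\end{df}

This is the usual condition for $b$ to exhibit $a'$ as a dual of $a$ in a polycategory.

\subsection{Extension of truncated morphisms}

\begin{thm}\label{thm:extension}
    Let $\varphi\colon\zO\to\zQ$ be a truncated morphism. Suppose that for every color $y$ of $\zO$ there are a color $y^\vee$ and a pairing $e_y\in\zO(y,y^\vee;\emptyset)$ such that $\varphi(e_y)$ is perfect. Then $\varphi$ extends uniquely to a morphism of dioperads $\Phi\colon\zO\to\zQ$.
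\end{thm}

\begin{proof}
    Let $f\in\zO(\ul{x};\ul{y})$ and let $S$ be a set of outputs of $f$. Denote by $B_Sf$ the result of composing with $e_{y_j}$ at each output $j\in S$, which bends that output into an input of color $y_j^\vee$. By \eqref{A2}, the order of these compositions is irrelevant. Define $B_S$ on $\zQ(\varphi\ul{x};\varphi\ul{y})$ in the same way, using the pairings $\varphi(e_{y_j})$. By hypothesis, \emph{the maps $B_S$ in $\zQ$ are isomorphisms}.

    \medskip
    \noindent\textbf{Step 1: construction of $\Phi$.}
    Let $J$ be the set of all outputs of $f$, so that $B_Jf$ has no output. Any extension of $\varphi$ must satisfy
    \begin{equation}\label{eqn:def}
        B_J\Phi(f)=\varphi(B_Jf).
    \end{equation}
    This proves uniqueness, and we define $\Phi:=B_J^{-1}\circ\varphi\circ B_J$. It is equivariant because $B_J$ and $\varphi$ are. If $f$ has at most one output, then $B_J\varphi(f)=\varphi(B_Jf)$ since $\varphi$ is a truncated morphism. Thus $\Phi$ extends $\varphi$, and in particular preserves identities.

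    \medskip
    \noindent\textbf{Step 2: compatibility with composition.}
    Consider a composite $g\circ_z f$, where now $f$ has outputs $J\sqcup\{z\}$ and $g$ has outputs $K$. By \eqref{A1} and \eqref{A2}, in $\zO$ and likewise in $\zQ$, we have
    \begin{equation}\label{eqn:bend}
        B_{J\sqcup K}(g\circ_z f)=B_Kg\circ_z B_Jf.
    \end{equation}
    The only output of $B_Jf$ is $z$, so $B_{\{z\}}\varphi(B_Jf)=\varphi(B_{\{z\}}B_Jf)$. By \eqref{eqn:def}, this equals $B_{\{z\}}B_J\Phi(f)$. Cancelling $B_{\{z\}}$ gives
    \begin{equation}\label{eqn:allbutone}
        B_J\Phi(f)=\varphi(B_Jf).
    \end{equation}
    In other words, the defining formula remains true when one output is left unbent. Therefore
    \begin{align*}
        B_{J\sqcup K}\big(\Phi(g)\circ_z\Phi(f)\big)
        &=B_K\Phi(g)\circ_z B_J\Phi(f) &&\text{by \eqref{eqn:bend}}\\
        &=\varphi(B_Kg)\circ_z\varphi(B_Jf) &&\text{by \eqref{eqn:def} and \eqref{eqn:allbutone}}\\
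        &=\varphi(B_Kg\circ_z B_Jf) &&\text{as $B_Jf$ has one output and $B_Kg$ has none}\\
        &=B_{J\sqcup K}\Phi(g\circ_z f) &&\text{by \eqref{eqn:bend} and \eqref{eqn:def}.}
    \end{align*}
    Cancelling $B_{J\sqcup K}$ gives $\Phi(g)\circ_z\Phi(f)=\Phi(g\circ_z f)$.
\end{proof}

\section{Twisted algebras and Frobenius structures from orientations}

We now apply Theorem \ref{thm:extension} to duality contexts.

\subsection{The categorical setting}

\begin{setting}\label{setting}
    Let $G\colon\zC\to\zD$ be a lax symmetric monoidal functor between rigid symmetric monoidal categories. We write $\nabla_{\ul{x}}\colon\otimes_iGx_i\to G(\otimes\ul{x})$ for its iterated structure maps. Thus $\nabla_\emptyset$ is the unit map, and $\nabla_x=\id$ for a single object $x$. Duals are written $y^\vee$ in $\zC$ and $a^*$ in $\zD$.
\end{setting}

A morphism $a\to b$ \emph{of degree $nd$} in $\zD$ is a global element of $\zD(a,b)\otimes d^{\otimes n}$. Degrees add under composition, and an isomorphism of degree $nd$ is a morphism with an inverse of degree $-nd$. The next two definitions are taken from \cite[Definitions 4.4, 4.5 and 3.9]{MP}.

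\begin{df}\label{df:orientation}
    Let $\xi\colon G(\one)\to\one$ be a morphism of degree $-d$. For $y\in\zC$, put
    \[
        \beta_y:=\xi\circ G(\ev_y)\circ\nabla_{y,y^\vee}\colon Gy\otimes G(y^\vee)\longrightarrow\one.
    \]
    We call $\xi$ a \emph{$d$-orientation} if the transpose $\alpha_y\colon Gy\to G(y^\vee)^*$ of $\beta_y$ is an isomorphism of degree $-d$ for every $y$.

    A \emph{$d$-duality context} is the special case of a $d$-oriented $G$ that is right adjoint to a symmetric monoidal functor $F$, the map $\nabla_{\ul{x}}$ being the adjunct of $F(\otimes_iGx_i)\cong\otimes_iFGx_i\to\otimes\ul{x}$.
\end{df}

\begin{df}\label{df:frobenius}
    A \emph{$d$-twisted Frobenius monoidal structure} extending $\nabla$ consists of morphisms $\Delta_{x,y}\colon G(xy)\to Gx\otimes Gy$ of degree $d$ and $\Delta_0\colon G(\one)\to\one$ of degree $-d$, such that $\Delta$ is natural, symmetric and coassociative with counit $\Delta_0$, and satisfies the Frobenius relation
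    \[
        \Delta_{xy,z}\circ\nabla_{x,yz}=(\nabla_{x,y}\otimes\id)\circ(\id\otimes\Delta_{y,z}).
    \]
    We regard $\Delta_{x,y}$ and $\Delta_0$ as operations of $\zU\zD\{d\}$ with two outputs and no output respectively, and read the axioms in that dioperad. This specifies the implicit identifications between powers of $d$, which for chain complexes are the Koszul signs.
\end{df}

Both assertions of Theorem \ref{thm:A} come from the following result.

\begin{thm}\label{thm:main}
    In Setting \ref{setting}, let $\xi$ be a $d$-orientation. There is a unique morphism of dioperads $\Phi\colon\zU\zC\to\zU\zD\{d\}$ that acts as $G$ on colors and sends an operation $f$ with inputs $\ul{x}$ and at most one output to
    \begin{equation}\label{eqn:phi}
        \varphi(f):=
        \begin{cases}
            G(f)\circ\nabla_{\ul{x}} & \text{if $f$ has one output},\\
            \xi\circ G(f)\circ\nabla_{\ul{x}} & \text{if $f$ has no output}.
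        \end{cases}
    \end{equation}
\end{thm}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    We check the hypotheses of Theorem \ref{thm:extension} for $\zO=\zU\zC$ and $\zQ=\zU\zD\{d\}$.

    \medskip
    \noindent\textbf{Step 1: $\varphi$ is a truncated morphism.}
    The twisting factor is $\one$ for one output and $\zT_d(\emptyset)=d^{-1}$ for no output, so \eqref{eqn:phi} takes values in $\zQ$. It preserves identities, and it is equivariant because $\nabla$ is symmetric. For $f\in\zC(\otimes\ul{x},z)$ and $g\in\zC(z\otimes(\otimes\ul{x}'),w)$, naturality of $\nabla$ followed by its associativity and unitality gives
    \begin{align*}
        G(g)\circ\nabla_{z,\ul{x}'}\circ\big((G(f)\circ\nabla_{\ul{x}})\otimes\id\big)
        &=G(g)\circ G(f\otimes\id)\circ\nabla_{\otimes\ul{x},\,\ul{x}'}\circ(\nabla_{\ul{x}}\otimes\id)\\
        &=G(g\circ_z f)\circ\nabla_{\ul{x},\ul{x}'}.
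    \end{align*}
    This says that $\varphi(g)\circ_z\varphi(f)=\varphi(g\circ_z f)$ when $g$ has one output. When $g$ has no output, take $w=\one$ and compose with $\xi$.

    \medskip
    \noindent\textbf{Step 2: evaluations are sent to perfect pairings.}
    Let $e_y\in\zU\zC(y,y^\vee;\emptyset)$ be the evaluation $\ev_y$, so that $\varphi(e_y)=\beta_y$. Put $a=Gy$ and $a'=G(y^\vee)$. Let $\ul{u}$ and $\ul{v}=(v_j)_{j\in J}$ be families in $\zD$, with tensor products $u$ and $v$. The map $c\colon h\mapsto(\id_v\otimes\beta_y)\circ(h\otimes\id_{a'})$ factors as
    \[
        \zD(u,v\otimes a)\xrightarrow{\ (\id_v\otimes\alpha_y)\circ-\ }\zD(u,v\otimes (a')^*)\otimes d^{-1}\cong\zD(u\otimes a',v)\otimes d^{-1},
    \]
    where the second map is the duality adjunction for $a'$. Since $\alpha_y$ is invertible, so is $c$. By the definition of the twist, the map $\beta_y\circ_a(-)$ in $\zQ$ is the composite
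    \begin{align*}
        \zD(u,v\otimes a)\otimes\zT_d(J\sqcup\{a\})
        &\xrightarrow{\ c\otimes\id\ }\zD(u\otimes a',v)\otimes\zT_d(\emptyset)\otimes\zT_d(J\sqcup\{a\})\\
        &\xrightarrow{\ \id\otimes\circ_a\ }\zD(u\otimes a',v)\otimes\zT_d(J).
    \end{align*}
    The second arrow is invertible by Lemma \ref{lm:twist}. Hence $\beta_y$ is perfect, and Theorem \ref{thm:extension} applies.
\end{proof}

\subsection{Application to algebras and Frobenius monoidal structures}

The following corollaries hold for any $d$-oriented $G$ as in Setting \ref{setting}, and in particular in any $d$-duality context. Together they give Theorem \ref{thm:A}.

\begin{cor}\label{cor:algebras}
    For every dioperad $\zP$, applying $G$ gives a functor from $\zP$-algebras in $\zC$ to $\zP\{-d\}$-algebras in $\zD$.
\end{cor}

\begin{proof}
    Using \eqref{eqn:untwist}, send an algebra $A\colon\zP\to\zU\zC$ to the algebra
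    \[
        \zP\{-d\}\xrightarrow{\ (\Phi\circ A)\{-d\}\ }\zU\zD\{d\}\{-d\}\cong\zU\zD,
    \]
    whose value on a color $x$ is $G(A(x))$. The relations defining a morphism of algebras $\theta$ involve only dioperadic composites with the unary operations $\theta_x$. They are therefore preserved by $\Phi$ and by twisting, so the maps $\Phi(\theta_x)=G(\theta_x)$ form a morphism of $\zP\{-d\}$-algebras.
\end{proof}

\begin{cor}\label{cor:frobenius}
    The lax structure of $G$ extends to a $d$-twisted Frobenius monoidal structure with counit $\xi$.
\end{cor}

\begin{proof}
    The identity of $\otimes\ul{x}$ defines operations $\mu_{\ul{x}}\in\zU\zC(\ul{x};\otimes\ul{x})$ and $\delta_{\ul{x}}\in\zU\zC(\otimes\ul{x};\ul{x})$. By \eqref{eqn:phi}, we have $\Phi(\mu_{\ul{x}})=\nabla_{\ul{x}}$ and $\Phi(\delta_\emptyset)=\xi$. Set $\Delta_{x,y}:=\Phi(\delta_{x,y})$ and $\Delta_0:=\xi$. The equations
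    \begin{gather*}
        \delta_{x,y}\circ_{xy}\delta_{xy,z}=\delta_{y,z}\circ_{yz}\delta_{x,yz},
        \qquad
        \delta_\emptyset\circ_\one\delta_{\one,x}=\id_x=\delta_\emptyset\circ_\one\delta_{x,\one},\\
        \delta_{xy,z}\circ_{xyz}\mu_{x,yz}=\mu_{x,y}\circ_y\delta_{y,z}
    \end{gather*}
    hold in $\zU\zC$, because every side is an identity morphism of $\zC$. Their images under $\Phi$ are coassociativity, counitality and the Frobenius relation.

    For $f\in\zC(x,x')$ and $g\in\zC(y,y')$, the operations $\delta_{x',y'}\circ_{x'y'}(f\otimes g)$ and $f\circ_x(g\circ_y\delta_{x,y})$ are both given by $f\otimes g$. If $\sigma\colon xy\to yx$ is the symmetry, then $\delta_{y,x}\circ_{yx}\sigma$ is $\delta_{x,y}$ with its outputs transposed. Applying $\Phi$ to these two equalities shows that $\Delta$ is natural and symmetric.
\end{proof}

\begin{rk}
    The coproduct obtained here is the one of \cite[Section 4.1]{MP}. Indeed, for $f=\delta_{x,y}$, formula \eqref{eqn:def} says that pairing the outputs of $\Delta_{x,y}$ by means of $\beta_x$ and $\beta_y$ gives
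    \[
        \xi\circ G(\ev_{xy})\circ\nabla_{xy,\,y^\vee,\,x^\vee}=\beta_{xy}\circ(\id\otimes\nabla_{y^\vee,x^\vee}).
    \]
    Thus $\Delta_{x,y}$ is the transpose of $\nabla_{y^\vee,x^\vee}$ under the isomorphisms $\alpha$, which is how Melani and Pourcelot define it.
\end{rk}

\end{document}
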